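\documentclass{amsart}
\usepackage{amssymb,bbm}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cal{\mathcal}
\def\eps{\varepsilon}
\def\ii{\mathrm{i}}
\def\etal{{\em et al.}}
\newcommand\ind[1]{\mathbbm{1}_{\{#1\}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[Rare Events for General Branching Processes]{Rare Events and Local Limit Theorems for General Branching Processes and their Occupancy Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balls are thrown into the bins delimited by the birth times of a general (Crump--Mode--Jagers) supercritical branching process. The average number of empty bins depends on the rare events on which the population is abnormally small. The probability that the population has size at most $k$ at a given time is shown to be given by the left tail of the martingale limit, uniformly in time and down to probabilities exponentially small in $k$. Exact equivalents of this tail are obtained. A local limit theorem is proved, which covers every non-lattice Bellman--Harris process with the $L\log L$ moment, and it is extended to lower deviations when the left tail is regularly varying. For bounded birth rates, an equivalent of the average number of empty bins follows, with a necessary and sufficient condition for this average to be dominated by rare events. This answers, for these processes, a question of Robert and Simatos.
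\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule

\section{Introduction}
In an infinite occupancy scheme, $n$ balls are placed independently in a sequence of bins, the $i$th bin being chosen with probability $P_i$. For a deterministic vector $(P_i)$, the theory started by Karlin~\cite{Karlin} is by now very precise, see Hwang and Janson~\cite{HJ} and Gnedin \etal~\cite{GHP}. When the vector is random, an average may be produced by environments which are almost never observed.

Robert and Simatos~\cite{RS} exhibited this effect in a model of file sharing. Their bins are the intervals between the split times of a Yule process with rate $1$, and their balls are exponential with parameter $\rho$. The first empty bins have indices of order $n^{1/(\rho+2)}$. Yet, if $\rho>1$, the average number of empty bins among the first $k$ diverges as soon as $k\gg n^{1/(2\rho+1)}$. The computation rests on the explicit law of the split times. In their last section, they suggest that the phenomenon should persist for a general branching process, whose birth times are locally Poisson by a theorem of H\"arnqvist~\cite{Harnqvist}.

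To decide this, one needs the probability that a supercritical population is still small at a late time. For Galton--Watson processes this is a classical subject. The left tail of the martingale limit was found by Dubuc~\cite{Dubuc}, the local limit theorem is due to Athreya and Ney~\cite{AN} and Dubuc and Seneta~\cite{DS}, and local lower deviations were determined by Fleischmann and Wachtel~\cite{FW}. These works iterate a generating function, a tool which is lost when generations overlap. For general branching processes, one has the law of large numbers of Nerman~\cite{Nerman} and the central limit theorem of Iksanov \etal~\cite{IKM}. The limit variable has been studied by Athreya~\cite{Athreya69} and Doney~\cite{Doney} (density), Liu~\cite{Liu} (negative moments) and Hu~\cite{Hu} (order of magnitude of left tails). For the population itself, we know of no local limit theorem and no sharp lower deviation result, even in the supercritical Bellman--Harris case.

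The purpose of this paper is to prove these results and to deduce from them the behavior of the occupancy scheme.

\subsection*{Lower Deviations and Local Limit Theorems}
Let $Z(t)$ be the size of the population, with a time unit such that $e^{-t}Z(t)$ converges to some $V$. Let $\P^*$ be the law given survival and $F(x)=\P^*(V\leq x)$. Under a single condition, which says that fertility does not accumulate with age, Theorem~\ref{thLD} shows that $\P^*(Z(t)\leq k)$ lies between the two quantities
\[
(1\pm\eps)F\left((1\pm\eps)ke^{-t}\right)\pm e^{-ck},
\]
for all $t$ and all large $k$. Nothing is assumed about $F$, and no moment beyond $L\log L$ is needed. The order of the error term is optimal. Theorem~\ref{thTail} gives equivalents of $F$ in terms of the time $\Theta$ at which the infinite lines of descent first separate.

Under the same condition, Theorem~\ref{thLLT} establishes the local limit theorem. If $F$ is regularly varying with index $\gamma>0$, under a further mild condition and up to a lattice factor, it also gives
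\[
\P^*(Z(t)=k)\sim \frac{\gamma}{k}F(ke^{-t}),\qquad t\ll k\ll e^t .
\]
In general this range cannot be enlarged.

\subsection*{Empty Bins}
For bounded birth rates, Theorem~\ref{thBins} gives an equivalent of the average number of empty bins among the first $k$, for all $k\gg\log n$. Rare events dominate if and only if $\E^*(e^{\rho\Theta})=+\infty$. When $F$ has index $\gamma\in(0,\rho)$, the exponent $1/(2\rho+1)$ of the Yule process is replaced by
\[
\frac{\gamma}{\rho+\gamma(\rho+1)}.
\]
With heavy-tailed lifetimes, rare events dominate for every $\rho$, and the threshold may drop to a power of $\log n$.

\subsection*{Methods}
The variables $Z(t)$ and $Ve^t$ are both compared with the conditional mean of $Ve^t$ shortly before $t$. Downward deviations from this mean are exponentially unlikely. Upward deviations are not, but they are unlikely {\em relative to the rare event}, which is enough. The local theorems use the derivative of the characteristic function, as Athreya~\cite{Athreya69} did for the limit variable. Each frequency is controlled by the population at a corresponding time. The idea that small values of $V$ come from a late first branching is well known, see M\"orters and Ortgiese~\cite{MO}.

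Section~\ref{secModel} describes the model. Lower deviations are treated in Section~\ref{secLD}, the left tail of $V$ in Section~\ref{secTail}, and local limit theorems in Section~\ref{secLLT}. Section~\ref{secRare} is devoted to empty bins, and Section~\ref{secGen} to the cases which remain open.

\section{Bins and Balls in a Branching Environment}\label{secModel}

\subsection*{The Population}
An ancestor is born at time $0$. An individual $u$, born at time $\sigma_u$, has children at the ages given by a point process $\xi_u$. The $\xi_u$ are i.i.d.\ copies of a locally finite point process $\xi$ on $(0,\infty)$. Multiple atoms are allowed, and $N=\xi(\R_+)$ may be zero or infinite. The measure $\mu=\E(\xi)$ is assumed to be non-lattice and to have a positive Malthusian parameter, taken equal to $1$:
\[
\int_0^{+\infty} e^{-x}\,\mu(dx)=1 .
\]
Let $S$ be the event that infinitely many individuals are born, $q=\P(S^c)<1$, and $\P^*=\P(\cdot\mid S)$.

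A {\em characteristic} is here a non-negative c\`adl\`ag process $\phi$ on $\R_+$, bounded by a constant $\|\phi\|$ and not almost surely null. The pairs $(\xi_u,\phi_u)$ are i.i.d., and
\[
Z(t)=\sum_{u:\,\sigma_u\leq t}\phi_u(t-\sigma_u),\qquad t\in\R .
\]
The number of living individuals is of this form. So is the number of individuals born up to time $t$, which is denoted by $B(t)$.

\subsection*{Condition A}
For $a\geq0$, let $a^+$ be the first atom of $\xi$ in $(a,\infty)$. There exist $b\in(0,1)$ and a variable $Y$ with $\E(Y\log^+Y)<\infty$ such that, for all $a$, $y\geq 0$,
\[
\P\left(\left.\int_{[a^+,\infty)}e^{-b(x-a^+)}\,\xi(dx)>y\ \right|\ \xi|_{[0,a]},\,a^+\right)\leq\P(Y>y)\quad\text{on }\{a^+<\infty\}.
\]
{\em This condition is assumed throughout.} It holds if $N$ is bounded. It holds for a Bellman--Harris process, where $\xi=N\delta_T$ with $N$ and $T$ independent, as soon as $\E(N\log^+N)<\infty$, whatever the law of the lifetime $T$. It also holds for bounded birth rates, see Section~\ref{secRare}.

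With $a=0$, it gives the hypotheses of Nerman's theorem~\cite{Nerman}: there is a variable $W$ with mean $1$, such that $\{W>0\}=S$ almost surely and, in $L_1$,
\begin{equation}\label{nerman}
\lim_{t\to+\infty}e^{-t}Z(t)=V\stackrel{\text{def.}}{=}c_\phi W,\qquad c_\phi=\frac{\int e^{-x}\E(\phi(x))\,dx}{\int xe^{-x}\,\mu(dx)} .
\end{equation}
One sets $F(x)=\P^*(V\leq x)$.

For $s\geq0$, let ${\cal F}_s$ be the $\sigma$-field of the births up to time $s$, with their genealogy. For an individual $v$ born by time $s$, let $\xi_v^s$ be the point process of the birth times of its later children, measured from $s$. Let $o_v\leq+\infty$ be its first atom and $p_v=\P(o_v<\infty\mid{\cal F}_s)$. Given ${\cal F}_s$, the $\xi^s_v$ are independent. Each atom $x$, counted with multiplicity, starts an independent copy $(Z_x,B_x,V_x)$ of $(Z,B,V)$, and, for $L\geq0$,
\begin{equation}\label{dec}
Ve^s=\sum_v\sum_{x\in\xi^s_v}e^{-x}V_x,\qquad 0\leq Z(s+L)-\sum_v\sum_{x\in\xi^s_v}Z_x(L-x)\leq\|\phi\|B(s).
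\end{equation}
The letters $C$ and $c$ denote positive constants which may change from line to line.

\subsection*{The Bins and the Balls}
Let $0=t_0<t_1<\cdots$ be the distinct birth times, with $t_i=+\infty$ after the last one in case of extinction. On $S$, the $i$th bin is $(t_{i-1},t_i]$. The balls are $n$ i.i.d.\ exponential variables with parameter $\rho>0$, independent of the population, so that
\[
P_i=e^{-\rho t_{i-1}}-e^{-\rho t_i}.
\]
The number of empty bins among the first $k$ is denoted by ${\cal N}_{n,k}$. For a Malthusian parameter $\alpha\neq1$, one replaces $\rho$ by $\rho/\alpha$.

\section{Lower Deviations of the Population Size}\label{secLD}
The first step is to show that a population which has had many births is about to have many more. Fix $a$, $K_0$ and $\delta>0$ such that $\E(\xi([0,a])\wedge K_0)=1+2\delta$, with $K_0$ an integer. This is possible since $\mu(\R_+)>1$. Enumerate the individuals $u_1,u_2,\ldots$ in order of birth, ties being broken lexicographically. Since $u_j$ is determined by the lives of its predecessors, the lives of the $u_j$ are i.i.d.; independent copies are added in case of extinction. Hence
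\[
\Gamma_j=\sum_{i=1}^j\left(\xi_{u_i}([0,a])\wedge K_0-1\right)
\]
is a random walk with bounded steps, and $\P(\Gamma_j<\delta j)\leq e^{-cj}$. If $u_j$ exists, then at least $\Gamma_j$ children of $u_1,\ldots,u_j$ are not in this list and are born by time $\sigma_{u_j}+a$. This remains true if at most $K_0$ children of each parent are counted.

\begin{lemma}\label{lemExpl}
One has $\P(j\leq B(\infty)<\infty)\leq Ce^{-cj}$. Moreover, there exist $\delta_1$, $L_0>0$ such that, for $t\geq L\geq L_0$ and $j\geq1$,
\[
\P\left(B(t-L)\geq j,\ Z(t)\wedge Ve^t\leq\delta_1je^L\right)\leq Ce^{-cj}.
\]
\end{lemma}
\begin{proof}
Condition on the lives of $u_1,\ldots,u_j$, on the event that $u_j$ exists and $\Gamma_j\geq\delta j$. The above children start independent populations, which all die out with probability at most $q^{\delta j}$. If $B(t-L)\geq j$, their ages at time $t$ are at least $L-a$. By Relation~\eqref{nerman}, the probability that $Z(y)\wedge Ve^y\geq c_\phi e^y/2$ is bounded away from $0$ for large $y$. A binomial bound gives the second inequality.
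\end{proof}

\begin{thm}[Lower Deviations]\label{thLD}
For $\eps\in(0,1)$, there exist $c$, $k_0>0$ such that, for all $k\geq k_0$ and $t\geq0$,
\begin{multline}\label{joint}
\P\left(Z(t)\wedge Ve^t\leq k,\ |Z(t)-Ve^t|>\eps k\right)\\
\leq\eps\,\P\left(S,\ Z(t)\vee Ve^t\leq(1+\eps)k\right)+e^{-ck},
\end{multline}
and
\begin{multline}\label{sandwich}
(1-\eps)F\left((1-\eps)ke^{-t}\right)-e^{-ck}\leq\P^*(Z(t)\leq k)\\
\leq(1+\eps)F\left((1+\eps)ke^{-t}\right)+e^{-ck}.
\end{multline}
If $Y$ has an exponential moment, the left hand side of~\eqref{joint} is at most $e^{-ck}$.
\end{thm}
The last assertion is akin to estimates of Athreya~\cite{Athreya94} for Galton--Watson processes.
\begin{proof}
Relation~\eqref{sandwich} follows from~\eqref{joint}, applied with $k$ and with $k/(1+\eps)$. It is enough to prove~\eqref{joint} for small $\eps$, with $\eps$ replaced by a fixed multiple of $\eps$.

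\medskip
\paragraph{Step 1}
Let $t\geq L\geq L_0$ and $s=t-L$. For $v$ born by time $s$, define
\[
U^1_v=\sum_{x\in\xi_v^s}Z_x(L-x),\qquad U^2_v=\sum_{x\in\xi_v^s}e^{L-x}V_x .
\]
These pairs are independent given ${\cal F}_s$. The function $\omega(y)=|e^{-y}\E(Z(y))-c_\phi|$ is bounded on $\R$ and vanishes at $+\infty$. Therefore
\[
\omega_1(L)=\sup_{x\geq0}e^{-(1-b)x}\omega(L-x)
\]
tends to $0$ as $L$ gets large. By Condition~A,
\[
\left|\E(U^1_v-U^2_v\mid{\cal F}_s)\right|\leq e^L\omega_1(L)\E(Y).
\]
Fix $L$ such that $\omega_1(L)\E(Y)\leq\eps\delta_1$ and $\|\phi\|e^{-L}\leq\eps\delta_1$.

Let $Q=e^L(\|\phi\|B(L)+V)$, an integrable variable. Both $U^1_v$ and $U^2_v$ are at most $\sum_{x\in\xi^s_v}e^{-bx}Q_x$. Jensen's inequality and Condition~A give, with $Y$ and $Q$ independent,
\[
\E\left((U^i_v-K)^+\mid{\cal F}_s\right)\leq p_v\beta(K),\qquad\beta(K)=\E\left((YQ-K)^+\right).
\]
Fix $K$ such that $\beta(K)e^{-L}\leq\eps^2\delta_1$.

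The case $t<L$ can now be discarded. Indeed $Z(t)\vee Ve^t\leq Q$ in this case, so that, uniformly as $k$ gets large, the left hand side of~\eqref{joint} tends to $0$ and the probability on the right hand side tends to $1-q$.

\medskip
\paragraph{Step 2}
Let $G=\{B(s)\leq ke^{-L}/\delta_1\}$. By Lemma~\ref{lemExpl}, the event $G^c\cap\{Z(t)\wedge Ve^t\leq k\}$ has probability at most $Ce^{-ck}$. Define
\[
\Lambda=\E(Ve^t\mid{\cal F}_s),\qquad R=\sum_v\left[(U^1_v-K)^++(U^2_v-K)^+\right].
\]
On $G$, the conditional mean of $\sum_vU^i_v\wedge K$ is within $2\eps k$ of $\Lambda$, for $i=1,2$. By Hoeffding's inequality, this sum is within $\eps k$ of its conditional mean, except with probability $2e^{-ck}$. By Relation~\eqref{dec}, there is thus an event ${\cal E}$ of probability at most $Ce^{-ck}$ outside of which the inequality $Z(t)\wedge Ve^t\leq k$ implies $G$, and $G$ implies
\begin{equation}\label{both}
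\Lambda-3\eps k\leq Z(t)\wedge Ve^t\leq Z(t)\vee Ve^t\leq\Lambda+4\eps k+R .
\end{equation}

\paragraph{Step 3}
On $G$ one has $B(s)\beta(K)\leq\eps^2k$, and $B(s)\geq1\vee\sum_vp_v$. Consequently,
\[
\P(R>\eps k\mid{\cal F}_s)\leq\frac{2\beta(K)}{\eps k}\sum_vp_v\leq2\eps\Big(1\wedge\sum_vp_v\Big)\leq C_0\eps\,\P(S\mid{\cal F}_s),
\]
with $C_0=4/(1-q)$, because $\P(S\mid{\cal F}_s)\geq1-\exp(-(1-q)\sum_vp_v)$.

The event $A=G\cap\{\Lambda\leq(1+3\eps)k\}$ belongs to ${\cal F}_s$. Relation~\eqref{both} gives
\[
\P\left(Z(t)\wedge Ve^t\leq k,\ |Z(t)-Ve^t|>8\eps k\right)\leq C_0\eps\,\P(A\cap S)+\P({\cal E})
\]
and
\[
\P(A\cap S)\leq\P\left(S,\ Z(t)\vee Ve^t\leq(1+8\eps)k\right)+C_0\eps\,\P(A\cap S)+\P({\cal E}).
\]
For $C_0\eps\leq1/2$, these two inequalities prove~\eqref{joint}.

\medskip
\paragraph{Step 4}
Assume that $Y$ has an exponential moment. Then so has $W$, by the following standard induction, see R\"osler~\cite{Rosler}. Let $W_j$ be the sum of the $e^{-\sigma_u}$ over generation $j$; this martingale converges to $W$. Let $A_i=\int e^{-ix}\xi(dx)$, so that $A_2\leq A_1$ and $\E(A_2)<\E(A_1)=1$. If $\E(e^{zW_j})\leq\exp(z+C_1z^2)$ on a small interval $[0,z_0]$ with $C_1z_0\leq1$, then, on this interval,
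\[
\E\left(e^{zW_{j+1}}\right)\leq\E\left(e^{zA_1+C_1z^2A_2}\right)\leq1+z+(C_1\E(A_2)+C)z^2,
\]
where $C$ does not depend on $C_1$. The induction goes through for $C_1=C/(1-\E(A_2))$.

By Lemma~\ref{lemExpl}, $\P(B(L)\geq j)\leq Ce^{-cj}+\P(Ve^L>\delta_1j)$. Hence $Q$ has an exponential moment, which settles the case $t<L$. By convexity,
\[
\E\Big(\exp\Big[z\sum_{x\in\xi^s_v}e^{-bx}Q_x\Big]\ \Big|\ {\cal F}_s\Big)\leq\E\left(\E(e^{zQ})^Y\right),
\]
which is finite for small $z$. For some $z>0$, the conditional exponential moments of order $z$ of the terms of $R$ therefore converge to $1$, uniformly, as $K$ gets large. With a larger $K$, Chernoff's bound gives $\P(R>\eps k\mid{\cal F}_s)\leq e^{-ck}$ on $G$, and Relation~\eqref{both} concludes the proof.
\end{proof}

\subsection*{Sharpness}
Take a Bellman--Harris process with lifetimes uniform on $[0,\tau]$ and $N$ uniform on $\{1,2\}$. Then $B(t)\geq t/\tau$, whereas $F(x)$ is of the order of a power of $x$ by Theorem~\ref{thTail} below. For $k=t/(2\tau)$, the lower bound in~\eqref{sandwich} thus requires an error term at least $e^{-Ck}$.

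Condition~A cannot be dropped. Let $T-1$ be exponential with mean $1$, and $\xi=N\delta_T$ with $N\in\{\lfloor e^T\rfloor,\lceil e^T\rceil\}$ and $\E(N\mid T)=e^T$. Relation~\eqref{nerman} holds. Since $N\geq2$ and $Ne^{-T}\geq1/2$, the Laplace transform $\ell$ of $W$ satisfies $\ell(z)\leq\ell(z/4)^2$, so $F$ decays faster than any power. But $\P(B(t)=1)=e^{1-t}$ for $t\geq 1$, and~\eqref{sandwich} fails for $k=t^2$.

\section{Small Values of the Martingale Limit}\label{secTail}

\subsection*{The First Branching}
An individual is {\em prolific} if it has infinitely many descendants. Under $\P^*$, follow the prolific line from the ancestor until the first individual $v^\circ$ with at least two prolific children. This takes a geometric number of steps. Let $\sigma^\circ$ be the birth time of $v^\circ$, and number its children by order of birth. Let $\Theta_1\leq\Theta_2$ be the birth times of its first two prolific children, and $\Theta_3\leq\Theta_4\leq\cdots$ those of all the children numbered after these two. Put
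\[
\Theta=\Theta_1,\qquad D=\Theta_2-\Theta_1,\qquad V'=Ve^{\Theta}.
\]
The populations $(Z_i,V_i)$ started by these children are independent, and independent of the rest of the tree. Their law is $\P^*$ for $i=1,2$ and $\P$ for $i\geq3$. If $J$ is the number of the other individuals, then
\begin{equation}\label{first}
V=\sum_ie^{-\Theta_i}V_i,\qquad 0\leq Z(t)-\sum_iZ_i(t-\Theta_i)\leq\|\phi\|J .
\end{equation}
The variable $J$ has an exponential moment. Indeed, the probability that an individual has $j$ children with exactly one prolific, or that its second prolific child has number $j+1$, is at most $jq^{j-1}$. The finite populations attached to the line have exponential tails by Lemma~\ref{lemExpl}, and the length of the line is geometric.

The time $\sigma^\circ$ is the last epoch of a terminating renewal process with step measure
\[
\nu(dx)=\E\left(q^{N-1}\xi(dx)\right),\qquad\text{with }0^0=1\text{ and }q^\infty=0 .
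\]

\begin{lemma}\label{lemRes}
There is a constant $C$ such that, for any $s\geq0$ and any non-negative function $g$ of the pair $(\Theta_i\ind{\Theta_i\leq s},\,i=1,2)$,
\[
c_\phi\,\E^*\Big(g\sum_{i:\,\Theta_i>s}e^{s-\Theta_i}\Big)\leq\E^*\Big(g\sum_{i:\,\Theta_i>s}e^{s-\Theta_i}V_i\Big)\leq C\,\E^*(g).
\]
In particular, for $K>0$,
\begin{equation}\label{lowF}
(1-C/K)\,\P^*(\Theta>s)\leq F(Ke^{-s}).
\end{equation}
\end{lemma}
\begin{proof}
The first inequality holds because each $V_i$ has mean at least $c_\phi$. Let $U_v=\sum_{x\in\xi^s_v}e^{-x}V_x$, and let ${\cal H}_s$ be generated by ${\cal F}_s$ and the events $\{U_v>0\}$. One has $\E(U_v\mid{\cal F}_s)\leq c_\phi\E(Y)p_v$ and $\P(U_v>0\mid{\cal F}_s)\geq(1-q)p_v$. By conditional independence, $\E(U_v\mid{\cal H}_s)\leq C$.

The $\sigma$-field ${\cal H}_s$ determines which individuals born by time $s$ are prolific, and which of them have a prolific child after $s$. It therefore determines $S$, $g$, and the last individual $v^*$ born by time $s$ on the line from the ancestor to $v^\circ$. The middle sum is at most $U_{v^*}$, which gives the second inequality. For $g=\ind{\Theta>s}$, it reads $\E^*(Ve^s\mid\Theta>s)\leq C$, and~\eqref{lowF} is Markov's inequality.
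\end{proof}

The sufficiency part of the next proposition is essentially due to Liu~\cite{Liu}.
\begin{prop}\label{propNeg}
For $r>0$, $\E^*(V^{-r})$ is finite if and only if $\E^*(e^{r\Theta})$ is finite.
\end{prop}
\begin{proof}
Necessity follows from~\eqref{lowF}. Conversely, let $\ell(z)=\E^*(e^{-zV})$. By~\eqref{first}, $\ell(z)\leq\E^*[\ell(ze^{-\Theta})\ell(ze^{-\Theta-D})]$. A change of variable gives, for $K>0$,
\[
\int_0^Kz^{r-1}\ell(z)\,dz\leq\int_0^Kz^{r-1}\ell(z)\,\E^*\left(e^{r\Theta}\ell(ze^{-D})\right)dz .
\]
The last expected value is bounded, and is less than $1/2$ for large $z$. The left hand side is thus bounded in $K$.
\end{proof}

\subsection*{Condition B}
There is some $\eta>0$ such that $\E^*(e^{\eta D}\mid\sigma^\circ,\Theta)$ is bounded by a constant.

This holds for Bellman--Harris processes, for which $D=0$. It also holds when the ages at childbearing are bounded, or when children are born at a constant rate during an arbitrary lifetime.

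\begin{thm}[Left Tail]\label{thTail}
Under Condition~B, the following equivalences hold as $x\to0$.
\begin{enumerate}
\item Assume that, as $y\to+\infty$, $\P^*(\Theta>y+u)/\P^*(\Theta>y)\to e^{-\gamma u}$ for all $u$, with $\gamma\in(0,\infty)$, and that the law of $V'$ given $\{\Theta>y\}$ converges to a probability $\pi$. Then
\[
F(x)\sim\P^*\left(\Theta>\log(1/x)\right)\int v^{-\gamma}\,\pi(dv).
\]
\item Assume that $\nu$ is non-lattice, that $\int e^{\gamma y}\nu(dy)=1$, and that $m=\int ye^{\gamma y}\nu(dy)$ and $\E^*(e^{\gamma\Theta}\ind{\sigma^\circ=0})$ are finite. Then
\[
F(x)\sim\frac{x^\gamma}{\gamma m}\,\E^*\left(V^{-\gamma}\ind{\sigma^\circ=0}\right).
\]
\item If $\Theta$ is subexponential under $\P^*$, then $F(x)\sim\P^*(\Theta>\log(1/x))$.
\end{enumerate}
The constants are positive and finite. In particular $F$ is regularly varying at $0$, with index $\gamma$ in the first two cases and $0$ in the third one.
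\end{thm}
The first case is in the spirit of Breiman~\cite{Breiman}, the second one of Goldie~\cite{Goldie}. For Potter's bounds and subexponential laws, see Bingham \etal~\cite{BGT}.
\begin{proof}
In the first two cases $\E^*(e^{r\Theta})$ is finite for $r<\gamma$, so that $F(u)\leq Cu^r$ by Proposition~\ref{propNeg}. Choose $r<\gamma$ such that $\gamma'=r+(r\wedge\eta)>\gamma$. Since $V'\geq V_1+e^{-D}V_2$,
\begin{equation}\label{gain}
\P^*(V'\leq u\mid\sigma^\circ,\Theta)\leq F(u)\,\E^*\left(F(ue^D)\mid\sigma^\circ,\Theta\right)\leq Cu^{\gamma'}.
\end{equation}
This shows that the constants are finite. Put $y=\log(1/x)$.

\medskip
\noindent{\bf Case 1.} One has $F(x)=\P^*(V'\leq e^{\Theta-y})$. For fixed $K$, given $\{\Theta>y-K\}$, the pair $(\Theta-y+K,V')$ converges in distribution to independent variables, exponential with parameter $\gamma$ and with law $\pi$ respectively. Hence
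\[
\lim_{y\to+\infty}\frac{\P^*(V'\leq e^{\Theta-y},\,\Theta>y-K)}{\P^*(\Theta>y)}=\int\left(v^{-\gamma}\wedge e^{\gamma K}\right)\pi(dv).
\]
By~\eqref{gain} and Potter's bounds, the contribution of $\{\Theta\leq y-K\}$ is at most
\[
C\,\E^*\left(e^{-\gamma'(y-\Theta)}\ind{\Theta\leq y-K}\right)\leq Ce^{-(\gamma'-\gamma)K/2}\,\P^*(\Theta>y).
\]
It remains to let $K$ go to infinity.

\medskip
\noindent{\bf Case 2.} If $f(y)=\P^*(V\leq e^{-y},\sigma^\circ=0)$ for $y\in\R$, then $F(e^{-y})=\sum_{j\geq0}\nu^{*j}*f(y)$. The function $e^{\gamma y}f(y)$ has the finite integral $\E^*(V^{-\gamma}\ind{\sigma^\circ=0})/\gamma$. Since $f$ is monotone, it is directly Riemann integrable. The key renewal theorem for the law $e^{\gamma y}\nu(dy)$ gives the result.

\medskip
\noindent{\bf Case 3.} The lower bound follows from~\eqref{lowF}, since $\Theta$ is long-tailed. Let $H=(-\log V)^+$. By the first inequality of~\eqref{gain} and Condition~B, $H$ is stochastically smaller than $\Theta+H'$, where $H'\geq 0$ is independent of $\Theta$ and $\P^*(H'>y)=o(\P^*(H>y))$. For some $y_0$, $H'$ is thus stochastically smaller than $y_0+IH$, with $I$ an independent Bernoulli variable with parameter $1/2$. By iteration, $H$ is dominated by a geometric sum of copies of $\Theta+y_0$, whose tail is $O(\P^*(\Theta>y))$ by subexponentiality. The tail of $H'$ is therefore negligible with respect to that of $\Theta$, and $\P^*(\Theta+H'>y)\sim\P^*(\Theta>y)$.
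\end{proof}

For a Bellman--Harris process, $\Theta$ is a geometric sum of lifetimes and is independent of $V'$. The assumption on $V'$ in the first case is then automatic. If moreover $N\geq2$, then $\Theta$ is the lifetime of the ancestor.

\section{Local Limit Theorems}\label{secLLT}
In this section $\phi$ is integer-valued and $W$ is not constant. The latter only excludes the case where $\int e^{-x}\xi(dx)=1$ almost surely. Let $d$ be the greatest common divisor of all the differences between two possible values of $Z(t)$, as $t$ ranges over $\R_+$. The values of $Z(t)$ belong to a single class ${\cal D}_t$ modulo $d$. Frequencies $\theta$ always satisfy $0<|\theta|\leq\pi/d$.

\begin{lemma}\label{lemKappa}
There exist $\kappa\in(0,1)$ and $y_1>\log\pi$ such that $|\E(e^{\ii\theta Z(t)})|\leq\kappa$ whenever $t+\log|\theta|\geq y_1$.
\end{lemma}
\begin{proof}
One first finds $\kappa_0<1$, $l>0$ and, for each $\theta$, an interval $I_\theta$ of length $l$ contained in $[0,C-\log|\theta|]$, such that $|\E(e^{\ii\theta Z(s)})|\leq\kappa_0$ for $s\in I_\theta$.

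Since $V$ is not constant, $|\E(e^{\ii uV})|<1$ on some interval $[u_0,eu_0]$ with $u_0>0$. By~\eqref{nerman}, the interval $\log(u_0/|\theta|)+[0,1]$ is suitable when $|\theta|$ is less than some $\theta_0$. If $|\theta|\geq\theta_0$, the definition of $d$ gives an $s$ such that $|\E(e^{\ii\theta Z(s)})|<1$. By right continuity of $Z$, a bound less than $1$ holds for frequencies near $\theta$ and times in a right neighborhood of $s$. One concludes by compactness.

If $y_1$ is large, the interval $t-I_\theta$ is far from the origin. By~\eqref{nerman} for $B$, it contains a birth with probability at least $(1-q)/2$. The population started by the first individual born in it is independent of the rest of the tree. Hence $\kappa=1-(1-q)(1-\kappa_0)/2$ is suitable.
\end{proof}

\begin{prop}\label{propFourier}
There exist bounded functions $0\leq h_1\leq h$ on $\R_+$, with $h_1$ integrable and $h$ vanishing at infinity, such that, if $s=t+\log|\theta|-y_1-a\geq0$,
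\[
\left|\E^*\left(e^{\ii\theta Z(t)}\right)\right|\leq Ch(s),\qquad\left|\E^*\left(Z(t)e^{\ii\theta Z(t)}\right)\right|\leq Ch(s)+C\frac{h_1(s)}{|\theta|}.
\]
If $F(x)=O(x^r)$ for all $r<\gamma$, then $h(s)=O(e^{-rs})$ for all $r<\gamma$.
\end{prop}
\begin{proof}
Let $o(s)=\min_vo_v$ be the time from $s$ to the next birth. With the random walk of Section~\ref{secLD}, define
\begin{align*}
h_1(s)&=\E\left(B(s)\kappa^{\Gamma^+_{B(s)}}e^{-o(s)}\right),\\
h(s)&=\E\left(B(s)\kappa^{\Gamma^+_{B(s)}}\ind{o(s)<\infty}\right)+\E\left(B(\infty)\ind{o(s)<\infty}\mathbbm{1}_{S^c}\right).
\end{align*}
One has $\E(\kappa^{\Gamma_j^+})\leq Ce^{-cj}$, and the integral of $e^{-o(s)}$ over $\{s:B(s)=j\}$ is at most $1$. Hence $\int h_1\leq\sum_jj\,\E(\kappa^{\Gamma_j^+})<\infty$. By dominated convergence and Lemma~\ref{lemExpl}, $h$ is bounded and tends to $0$.

In both expected values to be estimated, $S$ can be replaced by $\{o(s)<\infty\}$; the error is bounded by a multiple of the second term of $h$. Note that $s\leq t$. Condition on the complete lives of the individuals born by time $s$. Then $Z(t)$ is a constant, at most $\|\phi\|B(s)$, plus the sum of the independent variables $Z_x(t-s-x)$. By Lemma~\ref{lemKappa}, each atom $x\leq a$ contributes a characteristic function of modulus at most $\kappa$. There are at least $\Gamma_{B(s)}$ such atoms. This proves the first inequality.

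For the second one, expand the factor $Z(t)$. The constant gives at most $\|\phi\|h(s)$. Let $n_v$ be the number of atoms $x\leq a$ whose parent is not $v$. Since $\E(Z(y))\leq Ce^y$, the other terms give at most
\[
Ce^{t-s}\,\E\Big(\sum_v\kappa^{n_v}\int e^{-x}\,\xi^s_v(dx)\Big)\leq Ce^{t-s}\,\E\Big(\sum_v\kappa^{n_v}e^{-o_v}\Big)\leq C\frac{h_1(s)}{|\theta|}.
\]
The first step uses Condition~A and the independence of $n_v$ and $\xi^s_v$ given ${\cal F}_s$. The second one uses $n_v\geq\Gamma^+_{B(s)}-K_0$.

Finally, split the two terms of $h(s)$ according to whether $B(s)$, respectively $B(\infty)$, exceeds $Ks$. This gives
\[
h(s)\leq Ce^{-cKs}+2Ks\,\P(B(s)\leq Ks,\,o(s)<\infty)\leq Ce^{-cKs}+2Ks\,\P^*(B(s)\leq Ks),
\]
since the next individual is prolific with probability $1-q$. Theorem~\ref{thLD} for $B$, with a large constant $K$, yields the last assertion.
\end{proof}

\begin{thm}[Local Limit Theorem]\label{thLLT}
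\
\begin{enumerate}
\item Under $\P^*$, $V$ has a continuous density $w$ on $(0,\infty)$, and
\[
\lim_{t\to+\infty}\ \sup_{k\in{\cal D}_t,\,k\geq1}k\left|\P^*(Z(t)=k)-de^{-t}w(ke^{-t})\right|=0 .
\]
\item Assume Condition~B, and that $F$ is regularly varying at $0$ with index $\gamma\in(0,\infty)$. Then $xw(x)\sim\gamma F(x)$ as $x\to0$. If $k\in{\cal D}_t$, $k/t\to+\infty$ and $ke^{-t}\to0$, then
\[
\P^*(Z(t)=k)\sim de^{-t}w(ke^{-t})\sim\frac{d\gamma}{k}F(ke^{-t}).
\]
\end{enumerate}
\end{thm}
\begin{proof}
\
\paragraph{Step 1}
The functions
\[
u\mapsto\ind{|u|\leq\pi e^t/d}\,\E^*\left(e^{-t}Z(t)\exp\left[\ii ue^{-t}Z(t)\right]\right)
\]
are uniformly bounded and converge pointwise to $\E^*(Ve^{\ii uV})$, by~\eqref{nerman}. By Proposition~\ref{propFourier}, the integral of their modulus over $\{|u|\geq e^{K+y_1+a}\}$ is at most
\[
C\sup_{s\geq K}h(s)+C\int_K^{+\infty}h_1(s)\,ds .
\]
The limit is therefore integrable, and the convergence holds in $L_1(du)$. The inverse Fourier transforms converge uniformly. That of the limit is continuous, and is the density of the measure $x\,\P^*(V\in dx)$. That of the above function, at the point $ke^{-t}$ with $k\in{\cal D}_t$, is $k\,\P^*(Z(t)=k)/d$. The first part is proved.

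\medskip
\paragraph{Step 2}
Under the assumptions of the second part, let $Z'=\sum_iZ_i(t-\Theta_i)$ be as in~\eqref{first}. The aim of this step is the bound
\begin{equation}\label{sharp}
\left|\E^*\left(Z'e^{\ii\theta Z(t)}\right)\right|\leq\frac{C}{|\theta|}F\left(\frac{e^{-t}}{|\theta|}\right)\quad\text{if }s\stackrel{\text{def.}}{=}t+\log|\theta|-y_1\geq0 .
\end{equation}
Choose $r<\gamma$ with $\gamma'=r+(r\wedge\eta)>\gamma$. For $t'\in\R$ and $y=t'+\log|\theta|-y_1$, Proposition~\ref{propFourier} and the bound $\E(Z(t'))\leq Ce^{t'}$ give
\begin{align*}
\left|\E^*\left(e^{\ii\theta Z(t')}\right)\right|+\left|\theta\,\E^*\left(Z(t')e^{\ii\theta Z(t')}\right)\right|&\leq Ce^{-ry^+},\\
\left|\theta\,\E\left(Z(t')e^{\ii\theta Z(t')}\right)\right|&\leq C(1\wedge e^y).
\end{align*}
The second line also uses the integrability of $B(\infty)$ on $S^c$.

Condition on everything but the populations $Z_i$, and expand the factor $Z'$. In each term, the populations $1$ and $2$ contribute a factor at most $Cg$, where
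\[
g=\exp\left(-r(s-\Theta_1)^+-r(s-\Theta_2)^+\right).
\]
The term of index $i\geq3$ has an additional factor $C\kappa^{i-3}$ if $\Theta_i\leq s$, by Lemma~\ref{lemKappa} applied to the populations $3,\ldots,i-1$. It has an additional factor $Ce^{s-\Theta_i}$ otherwise. Lemma~\ref{lemRes} and Condition~B then give
\[
\left|\theta\,\E^*\left(Z'e^{\ii\theta Z(t)}\right)\right|\leq C\,\E^*\Big(g+g\sum_{\Theta_i>s}e^{s-\Theta_i}\Big)\leq C\,\E^*(g)\leq C\,\E^*\left(e^{-\gamma'(s-\Theta)^+}\right).
\]
By~\eqref{lowF} and Potter's bounds, the last term is at most
\[
C\sum_{j\geq0}e^{-\gamma'j}F(Ce^{j-s})\leq CF(e^{-s-y_1}).
\]
This is Relation~\eqref{sharp}.

\medskip
\paragraph{Step 3}
Let $x=ke^{-t}\to0$ with $k/t\to+\infty$. Since $F(x)\geq ce^{-(\gamma+1)t}$, any quantity exponentially small in $k$ is $o(F(x))$. By Theorem~\ref{thLD}, the ratio $\P^*(Z(t)\leq vk)/F(x)$ converges to $v^\gamma$ for $v>0$, and is at most $Cv^{\gamma+1}$ for $v\geq1$. Hence, for a continuous and rapidly decreasing function $f$ on $\R_+$,
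\begin{equation}\label{weak}
\frac{\E^*(f(Z(t)/k))}{F(x)}\longrightarrow\int_0^{+\infty}f(v)\gamma v^{\gamma-1}\,dv .
\end{equation}
Take a smooth even function $\chi$ with $\mathbbm{1}_{[-1,1]}\leq\chi\leq\mathbbm{1}_{[-2,2]}$ and, for $K\geq1$, put
\[
f_K(v)=\frac1{2\pi}\int_\R\chi(u/K)e^{\ii u(v-1)}\,du .
\]
These Schwartz functions form an approximate identity at $v=1$ as $K$ gets large. For $k\in{\cal D}_t$,
\[
\frac1d\,\E^*\left(Z'\ind{Z(t)=k}\right)=\frac1{2\pi}\int_{-\pi/d}^{\pi/d}e^{-\ii k\theta}\,\E^*\left(Z'e^{\ii\theta Z(t)}\right)d\theta .
\]
By~\eqref{sharp}, the insertion of the factor $\chi(k\theta/K)$ changes the right hand side by at most
\[
C\int_K^{+\infty}F(x/u)\,\frac{du}{u}\leq CK^{-\gamma/2}F(x).
\]
For large $k$, one gets
\[
\frac1d\,\E^*\left(Z'\ind{Z(t)=k}\right)=\E^*\left(\frac{Z'}{k}f_K\left(\frac{Z(t)}{k}\right)\right)+O\left(K^{-\gamma/2}F(x)\right).
\]
For $\eps>0$, Relation~\eqref{first} gives $0\leq Z(t)-Z'\leq\eps k+\|\phi\|J\ind{\|\phi\|J>\eps k}$, and the mean of the last term is exponentially small in $k$. One can thus replace $Z'$ by $Z(t)$ on both sides, up to a factor $1+o(1)$ on the left and terms $o(F(x))$; on the right this uses~\eqref{weak} for $|f_K|$. By~\eqref{weak},
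\[
\frac{k\,\P^*(Z(t)=k)}{dF(x)}=\int_0^{+\infty}f_K(v)\gamma v^{\gamma}\,dv+O(K^{-\gamma/2})+o(1).
\]
By letting $K$ go to infinity, one finds that this ratio converges to $\gamma$.

Finally, let $x_j\to0$. By the first part, one can choose $t$ and $k\in{\cal D}_t$, depending on $j$, so that $k/t\to+\infty$, $ke^{-t}\sim x_j$ and $k\,\P^*(Z(t)=k)/d=x_jw(x_j)+o(F(x_j))$. Hence $x_jw(x_j)\sim\gamma F(x_j)$, and the proof is complete.
\end{proof}

The first example of Section~\ref{secLD} shows that the condition $k/t\to+\infty$ cannot be removed.

\section{Rare Events and Empty Bins}\label{secRare}
The length of a single bin depends on the local regularity of the birth times, so an additional assumption is required. A {\em litter} is the set of children born to one parent at one instant.

\subsection*{Condition C}
With respect to some filtration describing the life of an individual, its litters occur with stochastic intensity $\lambda(x-)$ at age $x$, where $\lambda$ is adapted, c\`adl\`ag and bounded by a constant. Given the past and the age at which it occurs, the size of a litter is stochastically smaller than a fixed variable with an exponential moment.

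For a Bellman--Harris process, it suffices that the lifetime has a bounded c\`adl\`ag hazard rate and that $N$ has an exponential moment. By comparison with a compound Poisson process, Condition~C implies Condition~A with a variable $Y$ having an exponential moment. In this section Condition~C is assumed, and $Z$, $V$ and $F$ refer to the characteristic $\phi=\lambda$.

The process $M(t)=\sum_{i\geq1}\ind{t_i\leq t}$ has stochastic intensity $Z(t-)$. By the time change theorem, see Daley and Vere-Jones~\cite{DVJ}, there are exponential variables $E_i$ with mean $1$, possibly on an enlarged space, such that $E_i$ is independent of the past at time $t_{i-1}$ and
\begin{equation}\label{timechange}
E_i=\int_{t_{i-1}}^{t_i}Z(t)\,dt\quad\text{on }\{t_i<\infty\}.
\end{equation}

\begin{thm}[Average Number of Empty Bins]\label{thBins}
If $n\to+\infty$ and $k/\log n\to+\infty$, then
\[
\E^*({\cal N}_{n,k})\sim\sum_{i=1}^k\E^*\left(\frac{i^{\rho+1}}{i^{\rho+1}+\rho nV^\rho}\right).
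\]
\end{thm}
\begin{proof}
Define $g_i(t)=1/(1+\rho ne^{-\rho t}/i)$. The $i$th term of the sum is
\[
a_i=\E^*\left[g_i(\log(i/V))\right].
\]
It increases with $i$ and is at least $c/n$. Events of probability $O(e^{-ck})$ can therefore be ignored; they are called negligible. Fix a small $\eps>0$, and put $j=\lceil\eps k\rceil$ and $\tau=(2/\rho)\log n$. The sum of the sizes of the first $k$ litters is at most $Ck$ outside a negligible event, and similarly for $j$.

\medskip
\paragraph{Step 1}
For each $t$, outside an event which is negligible uniformly in $t$,
\begin{equation}\label{conc}
M(t)\wedge Ve^t\leq2k\quad\text{implies}\quad|M(t)-Ve^t|+|Z(t)-Ve^t|\leq\eps^2k .
\end{equation}
Indeed, the hypothesis implies $B(t)\wedge We^t\leq Ck$, hence $We^t\leq Ck$ by the last assertion of Theorem~\ref{thLD}. The same assertion then shows that the population counted with any fixed characteristic $\psi$ differs from $c_\psi We^t$ by an arbitrarily small multiple of $k$. This covers $Z(t)$.

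For $M(t)$, let $\psi_1(x)$ and $\psi_2(x)$ be the numbers of litters and of children up to age $x$, both truncated at $K$, and let $Z^1$, $Z^2$ be the corresponding counts. Then
\[
0\leq M(t)-Z^1(t)\leq B(t)-Z^2(t).
\]
As $K$ gets large, $c_{\psi_1}$ converges to $c_\lambda$, and $c_{\psi_2}$ converges to the constant of the characteristic $1$. This proves~\eqref{conc}.

Apply~\eqref{conc} on a grid of $[0,\tau]$ with mesh $\eps$. Since $M$ is non-decreasing, outside a negligible event,
\begin{equation}\label{times}
\left|t_{i-1}\wedge\tau-\log(i/V)\wedge\tau\right|\leq C\eps,\qquad j\leq i\leq k .
\end{equation}
The function $\log g_i$ is $\rho$-Lipschitz, and $g_i=1-O(1/n)$ on $[\tau,\infty)$. Hence
\[
\E^*(g_i(t_{i-1}))=(1+O(\eps))\,a_i,\qquad j\leq i\leq k .
\]

\paragraph{Step 2}
By Fubini's theorem and Markov's inequality, outside a negligible event, the set of $t\leq\tau+1$ at which~\eqref{conc} fails has Lebesgue measure at most $e^{-c_1k}$, for some $c_1>0$. One can also assume that $e^{-c_1k/2}\leq E_i\leq\eps i$ for $j\leq i\leq k$.

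Take such an $i$ and suppose that $S$ holds and $t_{i-1}\leq\tau$. Let $\Delta=(t_i-t_{i-1})\wedge1$. On $[t_{i-1},t_i)$ one has $M=i-1$ and $Z\leq Ck$, so that
\[
\left|\int_{t_{i-1}}^{t_{i-1}+\Delta}Z(t)\,dt-i\Delta\right|\leq2\eps i\Delta+Cke^{-c_1k}.
\]
The integral is at most $E_i\leq\eps i$, which forces $\Delta<1$. By~\eqref{timechange}, one obtains $t_i-t_{i-1}=(1+O(\eps))E_i/i$, and thus
\[
(1-P_i)^n=\exp\left(-(1+O(\eps))\rho ne^{-\rho t_{i-1}}E_i/i\right).
\]
By Lemma~\ref{lemExpl}, the event $\{t_{i-1}\leq\tau\}\setminus S$ is negligible. One can therefore drop $S$, integrate with respect to $E_i$, which gives $(1+O(\eps))g_i(t_{i-1})$, and restore $S$. If $t_{i-1}>\tau$, then $P_i\leq n^{-2}$, and both $(1-P_i)^n$ and $g_i(t_{i-1})$ are $1-O(1/n)$. With Step~1, this gives
\[
\E^*\left((1-P_i)^n\right)=(1+O(\eps))\,a_i,\qquad j\leq i\leq k .
\]

\paragraph{Step 3}
Let $i<j$. Outside a negligible event, $Z\leq Cj$ before $t_j$ and $E_i\leq j$, so that $P_i\geq ce^{-\rho t_{i-1}}E_i/j$ on $S$, with constants independent of $\eps$. Given the past at a finite time $t_{i-1}$, survival has probability at least $1-q$. Up to negligible terms,
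\[
\E^*\left((1-P_i)^n\right)\leq C\,\E\left(g_j(t_{i-1})\ind{t_{i-1}<\infty}\right)\leq C\,\E^*(g_j(t_{i-1}))\leq C\,\E^*(g_j(t_{j-1}))\leq Ca_j .
\]
Since $(a_i)$ is increasing, the indices $i<j$ contribute $O(\eps)\sum_{i\leq k}a_i$ to both sides. As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\subsection*{The Two Thresholds}
The term of index $k$ is of order $1$ in the environments for which $V$ is at most of order
\[
x=x_{n,k}=\left(\frac{k^{\rho+1}}{\rho n}\right)^{1/\rho}.
\]
The following corollary determines when these environments carry the average.

\begin{corollary}
Assume that $k/\log n\to+\infty$ and $x\to0$.
\begin{enumerate}
\item One has
\[
\lim_{n\to+\infty}\frac{n}{k^{\rho+2}}\,\E^*({\cal N}_{n,k})=\frac{\E^*(V^{-\rho})}{\rho(\rho+2)},
\]
and this limit is infinite if and only if $\E^*(e^{\rho\Theta})=+\infty$.
\item If $F$ is regularly varying with index $\gamma\in(0,\rho)$, then, for $v\geq0$,
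\[
\lim_{n\to+\infty}\frac{\E^*({\cal N}_{n,k}\ind{V\geq vx})}{kF(x)}=\int_0^1\int_v^{+\infty}\frac{z^{\rho+1}}{z^{\rho+1}+u^\rho}\,\gamma u^{\gamma-1}\,du\,dz .
\]
In particular,
\[
\E^*({\cal N}_{n,k})\sim\frac{\pi\gamma}{(\rho+\gamma(\rho+1))\sin(\pi\gamma/\rho)}\,kF(x).
\]
\item If $F(u)\sim c_0u^\rho$ at $0$, then $\E^*({\cal N}_{n,k})\sim c_0\,k^{\rho+2}\log(1/x)/((\rho+2)n)$.
\item If $F$ is slowly varying, then $\E^*({\cal N}_{n,k})\sim kF(x)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first assertion follows from Theorem~\ref{thBins}, by dominated convergence or Fatou's lemma, and from Proposition~\ref{propNeg}.

The sum in Theorem~\ref{thBins} equals $k\,\E^*(G_k(V/x))$, where
\[
G_k(u)=\frac1k\sum_{i=1}^k\frac{(i/k)^{\rho+1}}{(i/k)^{\rho+1}+u^\rho}\leq1\wedge u^{-\rho}.
\]
These Riemann sums converge uniformly in $u$. One has $F(ux)/F(x)\to u^\gamma$, and Potter's bounds control large values of $u$ when $\gamma<\rho$. This gives the fourth assertion, and the second one for $v=0$.

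For $v>0$ and $i\leq k$, one has $\log(i/(vx))\leq\tau-1$ for large $n$. For $i\geq j$, by~\eqref{times} and up to negligible events, $\{V\geq vx\}$ lies between the two events $\{t_{i-1}\leq\log(i/(vx))\pm C\eps\}$. These do not depend on $E_i$ and can be inserted in Step~2. The numerator thus lies between the quantities $k\,\E^*(G_k(V/x)\ind{V\geq e^{\pm C\eps}vx})$, up to $O(\eps kF(x))$, and the limit follows.

Under the third assumption, an integration by parts gives
\[
\E^*\left(\frac{y^\rho}{y^\rho+V^\rho}\right)\sim c_0\rho\,y^\rho\log(1/y)\quad\text{as }y\to0 .
\]
It remains to sum over $y=x_{n,i}$ for $i\leq k$.
\end{proof}

For $0<\gamma<\rho$ and $k=\lfloor n^\beta\rfloor$, the average thus converges to $0$ if $\beta$ is less than $\gamma/(\rho+\gamma(\rho+1))$, and to infinity if $\beta$ is larger. This exponent is smaller than $1/(\rho+2)$. For the Yule process $\gamma=1$, and one recovers the exponents of~\cite{RS}.

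For binary splitting with Gamma lifetimes of shape $\varsigma\geq1$, the first case of Theorem~\ref{thTail} applies with $\gamma=1/(2^{1/\varsigma}-1)$. The transition occurs at this value of $\rho$, which differs from the Malthusian parameter unless $\varsigma=1$. For binary splitting with $\P(T>y)\sim y^{-\varsigma}$, $\varsigma>1$, and $k=n^{o(1)}$, the corollary gives
\[
\E({\cal N}_{n,k})\sim k\left(\frac{\rho}{\log n}\right)^{\varsigma}.
\]
The average then diverges as soon as $k\gg(\log n)^\varsigma$, for every $\rho$.

\section{Generalizations}\label{secGen}
Three situations are not covered by the above results.

\subsection*{Other Left Tails}
When $F$ decays faster than any power, Theorem~\ref{thLD}, the first part of Theorem~\ref{thLLT} and Theorem~\ref{thBins} still apply. The factors $1\pm\eps$ in the argument of $F$ then matter, and no equivalent of $\P^*(Z(t)=k)$ is obtained for $k\ll e^t$. Such an equivalent is also missing when $F$ is slowly varying.

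\subsection*{Very Small Populations}
If $k$ is at most of the order of $t$, the $J$ individuals along the initial line may be a positive fraction of the population. The asymptotics should then depend on the characteristic, and not only on the constant $c_\phi$.

\subsection*{Unbounded Birth Rates}
Sections~\ref{secLD} to~\ref{secLLT} require no density for the birth ages. Condition~C is used only to compare the length of the $i$th bin with $E_i/i$. Without it, births of close relatives may produce very short bins, whose contribution would have to be added to that of the small values of $V$.

\end{document}
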